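\documentclass[11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\PG}{\operatorname{PG}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Der}{\operatorname{Der}}

\title{No $q$-Steiner system is locally Desarguesian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The derived design of a $q$-Steiner system $S_q(t,k,v)$, $2\le t<k<v$, in a $(t-1)$-subspace is a spread. The system is locally Desarguesian if all these spreads are Desarguesian. Thomas proved in 1996 that a $q$-analog of the Fano plane cannot have this property. We show that no $q$-Steiner system has it, for any $q$, $t$, $k$ and $v$. For $t=2$ call a point an $\alpha$-point if its derived spread is Desarguesian. We prove that every hyperplane contains a non-$\alpha$-point and that there are at most $q^{219v/220+3k}$ $\alpha$-points. Hence the proportion of $\alpha$-points tends to $0$ exponentially in $v$, uniformly in $q$ and $k$.

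\medskip\noindent\textbf{Keywords:} $q$-Steiner system, subspace design, Desarguesian spread, $\alpha$-point, symplectic polarity.

\noindent\textbf{MSC classification (2020):} Primary 51E10, secondary 51E20, 51E23, 05B25.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{$q$-Steiner system} $S_q(t,k,v)$ is a set $\D$ of $k$-subspaces (\emph{blocks}) of $V=\F_q^v$ which covers each $t$-subspace exactly once. We always assume $2\le t<k<v$. For a long time no example was known. An $S_2(2,3,13)$ was found in \cite{BEOVW16}, and Keevash, Sah and Sawhney \cite{KSS25} proved that for fixed $q,t,k$ the divisibility conditions are sufficient once $v$ is large. An $S_q(2,3,v)$ exists whenever $v\equiv1,3\pmod 6$ and $v\ge10(q^2+q+1)$ \cite{STS26}.

The blocks through a $(t-1)$-subspace $T$ induce a spread $\Der_T(\D)$ of $V/T$. We call $\D$ \emph{locally Desarguesian} if all these spreads are Desarguesian. For $t=2$, a point with a Desarguesian derived spread is an \emph{$\alpha$-point} \cite{HS16}. Over the reals a locally Desarguesian system exists: take the subspaces $\langle x,y,x\times y\rangle$ for the cross product of $\mathbb R^7$. It is natural to ask whether there is one over a finite field.

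This question has been studied for the $q$-analog of the Fano plane, $(t,k,v)=(2,3,7)$, where Thomas \cite{Tho96} gave a negative answer. In such a design no hyperplane consists of $\alpha$-points, as shown by Heden and Sissokho \cite{HS16} for $q=2$ and by Kiermaier \cite{Kie22} for $q$ prime or even. Kurz \cite{Kur26} proved that for $q=2$ at most $42$ of the $127$ points are $\alpha$-points. The preprint \cite{PSP26}, whose full text we were not able to consult, reports improvements of \cite{Kie22} for all $q$, and we claim nothing new for these parameters. We know of no earlier answer for any other parameter set, in particular for any for which a $q$-Steiner system is known to exist.

We answer the question for all parameters. The idea we build on is due to Kurz \cite[Thm.~2.4, Lemma~5.3]{Kur26}. Join two points of a hyperplane $H$ if their block lies in $H$. This relation is symmetric, and the neighborhood of an $\alpha$-point is a subspace. Symmetry then forces the neighborhood to depend linearly on the point, which gives a symplectic polarity. In \cite{Kie22,Kur26} the contradiction comes from spreads of the generalized quadrangle $W(q)$, a step which is specific to $v=7$. We use an $\alpha$-point outside $H$ instead. Let $\A$ be the set of $\alpha$-points of an $S_q(2,k,v)$.

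\smallskip\noindent\textbf{All parameters.} No hyperplane is contained in $\A$ (Theorem~\ref{thm:hyp}). So no $S_q(t,k,v)$ is locally Desarguesian (Corollary~\ref{cor:main}). For $k=3$, a subspace contained in $\A$ even has dimension at most $(v+3)/2$ (Theorem~\ref{thm:k3}). For $k\ge4$ the neighborhoods are no longer hyperplanes, and we replace the polarity by a system of $k-2$ alternating forms.

\smallskip\noindent\textbf{Large dimension.} We have $|\A|\le q^{219v/220+3k}$ (Theorem~\ref{thm:bound}). So almost no derived spread of a large $q$-Steiner system is Desarguesian (Corollary~\ref{cor:prop}). Here $\A$ need not contain any line, and symmetry gives linearity only up to maps of small rank. This turns out to be enough. The bound also holds for partial $q$-Steiner systems.

\smallskip
Section~\ref{sec:prelim} fixes the notation. Sections~\ref{sec:polar} and \ref{sec:forms} prove Theorem~\ref{thm:hyp} for $k=3$ and for $k\ge4$, respectively. Section~\ref{sec:bound}, which is independent of these two sections, proves Theorem~\ref{thm:bound}. Two questions are collected in Section~\ref{sec:open}.

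\section{\texorpdfstring{Steiner systems, spreads and $\alpha$-points}{Steiner systems, spreads and alpha-points}}\label{sec:prelim}

Dimensions are vector space dimensions, so points and lines have dimension $1$ and $2$. A nonzero vector also denotes the point it spans. We write $[j]=(q^j-1)/(q-1)$. Unless stated otherwise, $\D$ is an $S_q(2,k,v)$ with $3\le k<v$, and $B(x,z)$ is the block through two distinct points $x,z$.

For a subspace $X$ let $b(X)$ be the number of blocks contained in $X$. By \cite[Lemma~4.1]{Suz90}, see also \cite[Sect.~2.2]{Kie22}, every subspace $X$ of codimension $2$ satisfies
\begin{equation}\label{eq:b}
b(X)=\frac{[v-k][v-k-1]}{[k][k-1]}.
\end{equation}
We also use the theorem of Chevalley and Warning \cite[Ch.~I, \S2]{Ser73} in the following form: $d$ quadratic forms over $\F_q$ in more than $2d$ variables have a common nontrivial zero.

The next lemma is a standard consequence of the divisibility conditions.

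\begin{lemma}\label{lem:v}
$k-1$ divides $v-1$, and $v-k\ge(k-1)^2$.
\end{lemma}
\begin{proof}
The existence of a derived spread gives $v-1=m(k-1)$ with an integer $m\ge2$. Since $|\D|=[v][v-1]/([k][k-1])$, the number $[k]$ divides
\[
\gcd([k],[v])\cdot\gcd([k],[v-1])=[a][b],\qquad a=\gcd(k,v),\quad b=\gcd(k,v-1).
\]
If $a,b<k$, then $a+b\le k$ and $[a][b]<q^a[b]<[a+b]\le[k]$, which is impossible. So $k$ divides $v$ or $v-1$. As $v\equiv1-m\pmod k$, we get $m\equiv0,1\pmod k$, and hence $m\ge k$.
\end{proof}

A spread of an $\F_q$-space $W$ is \emph{Desarguesian} if it consists of the $1$-dimensional subspaces over a field $E$ with $\F_q\subseteq E\subseteq\End(W)$. If $\dim W$ is at least three times the dimension of the spread elements, as is the case here, this is equivalent to being geometric \cite{BC74}.

For $x\in\A$ we fix such a field $E_x\subseteq\End(V/x)$ for $\Der_x(\D)$. It has order $q^{k-1}$, and $B(x,z)/x=E_xz$. If a linear form $u$ vanishes on $x$ and $\varphi\in E_x$, then $u\varphi$ is again a linear form on $V$ which vanishes on $x$. We have
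\begin{equation}\label{eq:inside}
B(x,z)\le\ker u\iff u\varphi(z)=0\text{ for all }\varphi\in E_x .
\end{equation}

\begin{definition}\label{def:G}
Let $H=\ker u$ be a hyperplane and let $U\le H$ be a subspace all of whose points are $\alpha$-points. For a point $x$ of $U$ put $L(x)=\{u\varphi|_U:\varphi\in E_x\}\le U^*$, and let $G(x)\le U$ be the annihilator of $L(x)$.
\end{definition}

\begin{lemma}\label{lem:G}
Let $x,x',z$ be points of $U$.
\begin{enumerate}[label=(\alph*)]
\item $x\in G(x)$. If $z\ne x$, then $z\in G(x)$ iff $B(x,z)\le H$ iff $x\in G(z)$.
\item $\dim L(x)\le k-2$.
\item $L(w)\le L(x)+L(x')$ for every point $w$ of $\langle x,x'\rangle$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) follows from \eqref{eq:inside}, and (b) holds because $u\varphi|_U=0$ for $\varphi\in\F_q$.

(c) If $z\in G(x)\cap G(x')$, then $x,x'\in G(z)$ by (a). So $w\in G(z)$ and $z\in G(w)$. Now pass to the annihilators.
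\end{proof}

If an $\alpha$-point $y$ lies outside a hyperplane $H$, we identify $V/y$ with $H$ and regard $E_y$ as a subfield of $\End(H)$.

\begin{lemma}\label{lem:outside}
Let $y$ be an $\alpha$-point outside a hyperplane $H$, let $0\ne h\in H$ and $J\in E_y\setminus\F_q$. Then $B(y,h)\cap H=E_yh$. The vectors $h,Jh$ are independent, and $B(h,Jh)=B(y,h)\not\le H$.
\end{lemma}
\begin{proof}
The identification maps $B(y,h)/y$ onto $B(y,h)\cap H$. For $c\in\F_q$ the map $J-c$ is invertible, so $Jh\ne ch$. Both $h$ and $Jh$ lie in $B(y,h)$.
\end{proof}

\section{\texorpdfstring{The case $k=3$: a symplectic polarity}{The case k=3: a symplectic polarity}}\label{sec:polar}

The following lemma is the argument of \cite[Thm.~2.4]{Kur26}, with a radical allowed.

\begin{lemma}\label{lem:polarity}
Let $k=3$ and let $H,U$ be as in Definition~\ref{def:G}. There is an alternating bilinear form $f$ on $U$ with $G(x)=\{z\in U:f(x,z)=0\}$ for all points $x$ of $U$.
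\end{lemma}
\begin{proof}
Each $G(x)$ is $U$ or a hyperplane of $U$. Let $R=\bigcap_zG(z)$. By Lemma~\ref{lem:G}(a), $G(x)=U$ iff $x\in R$, and $G(x+r)=G(x)$ for $x\notin R$ and $r\in R$. So $G$ induces a map from the points of $\bar U=U/R$ to its hyperplanes. Since $x\in G(x)$, we have $\dim\bar U\ne1$. For $\dim\bar U=0$ take $f=0$, and for $\dim\bar U=2$ take a determinant form on $\bar U$.

Let $\dim\bar U\ge3$. Suppose that $G(x)=G(x')$ with $x,x'$ independent modulo $R$, and choose $z\in U\setminus G(x)$. The line $\langle x,x'\rangle$ has a point $w$ in $G(z)$. Then $G(w)$ contains $z$, and it contains $G(x)$ by Lemma~\ref{lem:G}(c). So $w\in R$, a contradiction.

Hence the induced map is injective, and so bijective. By Lemma~\ref{lem:G}(c) it is a collineation from $\PG(\bar U)$ onto the dual space. By the fundamental theorem of projective geometry \cite{Tay92} it comes from a semilinear bijection $\omega:\bar U\to\bar U^*$. The map $f(x,z)=\omega(x)(z)$ is additive in $x$, linear in $z$, and satisfies $f(x,x)=0$. Therefore $f(x,z)=-f(z,x)$, and $f$ is bilinear.
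\end{proof}

Over a finite field a Desarguesian line spread meets every linear complex. Havlicek and Zanella \cite{HZ08} used this fact for the spreads attached to trilinear forms, and Draisma and Shaw \cite{DS10} applied Chevalley--Warning to such forms. The same obstruction applies here.

\begin{theorem}\label{thm:k3}
In an $S_q(2,3,v)$, every subspace $X$ consisting of $\alpha$-points has $\dim X\le(v+3)/2$.
\end{theorem}
\begin{proof}
Choose a point $y$ of $X$, a hyperplane $H$ not through $y$, and $J\in E_y\setminus\F_q$. Let $f$ be the form of Lemma~\ref{lem:polarity} on $U=X\cap H$. The subspace $M=U\cap J^{-1}U$ of $H$ has dimension at least $2(\dim X-1)-(v-1)$. By Lemmas~\ref{lem:outside} and \ref{lem:G}(a), the quadratic form $x\mapsto f(x,Jx)$ has no nontrivial zero on $M$. So $\dim M\le2$, which is the claim.
\end{proof}

\section{\texorpdfstring{The case $k\ge4$: a system of alternating forms}{The case k>=4: a system of alternating forms}}\label{sec:forms}

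We show that the spaces $L(x)$ overlap very little, and that a family of subspaces with this property and with the property of Lemma~\ref{lem:G}(c) is always parametrized by additive maps.

\begin{definition}
Let $X=\ker u\cap\ker u'$ have codimension $2$. An $\alpha$-point $x$ of $X$ is \emph{focal} for $X$ if $u'\in uE_x$.
\end{definition}

This says that the annihilator of $X$ lies in a $1$-dimensional $E_x$-subspace of $(V/x)^*$, so it does not depend on the choice of $u,u'$. For $(k,v)=(3,7)$ it means that $X$ is a $\beta$-flat with focal point $x$ in the sense of \cite{Kie22}.

\begin{lemma}\label{lem:focal}
Suppose that the hyperplane $H_0$ consists of $\alpha$-points. Then every subspace $X$ of codimension $2$ has at most $[k-2]$ focal points in $H_0$.
\end{lemma}
\begin{proof}
Let $j_X(x)$ be the number of blocks in $X$ through an $\alpha$-point $x$ of $X$. By \eqref{eq:inside} these blocks correspond to the $1$-dimensional $E_x$-subspaces of the annihilator of $uE_x+u'E_x$ in $V/x$. This annihilator has $\F_q$-dimension $v-k$ if $x$ is focal and $a=v-2k+1$ otherwise. So
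\begin{equation}\label{eq:j}
j_X(x)=\frac{[a]}{[k-1]}+\begin{cases}q^a&\text{if $x$ is focal for $X$,}\\0&\text{otherwise.}\end{cases}
\end{equation}

Let first $X\le H_0$, and let $e$ be the number of its focal points. Summing \eqref{eq:j} over the points of $X$ gives $[k]\,b(X)$. By \eqref{eq:b},
\[
e\,q^a[k-1]=[v-k][v-k-1]-[a][v-2]=q^a[k-1][k-2],
\]
where we used the identity $[a+i][a+j]-[a][a+i+j]=q^a[i][j]$. Hence $e=[k-2]$.

Now let $X\not\le H_0$. Put $W=X\cap H_0$ and choose $X'$ with $W<X'<H_0$. Then $W$ is a hyperplane of both $X$ and $X'$, and $b(X)=b(X')$. Summing over the points of $W$,
\[
\sum_{x}j_X(x)=[k-1]\,b(X)+q^{k-1}b(W)=\sum_{x}j_{X'}(x).
\]
By \eqref{eq:j}, $X$ and $X'$ have the same number of focal points in $W$, and this number is at most $[k-2]$ by the first case.
\end{proof}

The proof of the next lemma adapts the classical coordinatization by perspectivities. Its last step is a self-correction argument as in \cite{BLR93}.

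\begin{lemma}\label{lem:select}
Let $M$ and $W$ be finite-dimensional $\F_q$-spaces, and let a $d$-subspace $L(x)\le W$, $d\ge1$, be given for every point $x$ of $M$. Suppose that
\begin{enumerate}[label=(\roman*)]
\item $L(w)\le L(x)+L(x')$ whenever $w\in\langle x,x'\rangle$,
\item every nonzero vector of $W$ lies in $L(x)$ for at most $\mu$ points $x$, where $5\mu[2d]<[\dim M]$.
\end{enumerate}
Then there are additive maps $\omega_1,\dots,\omega_d:M\to W$ such that $\omega_1(x),\dots,\omega_d(x)$ is a basis of $L(x)$ for every $x\ne0$.
\end{lemma}
\begin{proof}
For $X\le M$ let $L(X)$ be the sum of the spaces $L(x)$, $0\ne x\in X$. By (i) it suffices to sum over a basis of $X$. Call $X$ \emph{free} if $\dim L(X)=d\dim X$. Subspaces of free subspaces are free. Call a vector $z\ne0$ \emph{generic} for $X$ if $L(z)\cap L(X)=0$. In this case $z\notin X$, and $X+\langle z\rangle$ is free if $X$ is. If $\dim X\le2$, then at most $\mu[2d]$ points are not generic for $X$. So by (ii), any five subspaces of dimension at most $2$ have a common generic vector.

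\emph{Perspectivities.} Write $x\sim z$ if the vectors $x,z$ span a free line. Then $L(\langle x,z\rangle)$ is the direct sum of any two of $L(x)$, $L(z)$, $L(x-z)$. So there is a unique isomorphism $\pi_{xz}:L(x)\to L(z)$ with
\[
a-\pi_{xz}a\in L(x-z)\quad\text{for all }a\in L(x),
\]
and $\pi_{zx}=\pi_{xz}^{-1}$. Let $x,y,z$ be a basis of a free subspace, $a\in L(x)$ and $c=\pi_{yz}\pi_{xy}a$. Then $a-c$ lies in
\[
L(x-y)+L(y-z)=L(x-z)\oplus L(x-y)\quad\text{and in}\quad L(x)+L(z)=L(x-z)\oplus L(x).
\]
As $x-z,x-y,x$ is a basis of the same free subspace, $a-c\in L(x-z)$. Hence $\pi_{yz}\pi_{xy}=\pi_{xz}$.

\emph{Closed walks.} Let $x_0\sim x_1\sim\dots\sim x_\ell=x_0$ with $\ell\le5$, and let $z$ be generic for all lines $\langle x_i,x_{i+1}\rangle$. Then $\pi_{x_ix_{i+1}}=\pi_{x_{i+1}z}^{-1}\pi_{x_iz}$ for all $i$. So the composition of the maps $\pi$ along the walk is the identity.

\emph{The maps.} Fix $x_0\ne0$ and $a\in L(x_0)$. Put $\omega(0)=0$. For $x\ne0$ choose $z$ with $x_0\sim z\sim x$ and put $\omega(x)=\pi_{zx}\pi_{x_0z}a\in L(x)$. Closed walks of length $4$ show that this does not depend on $z$. Closed walks of length $5$ show that $\omega(x')=\pi_{xx'}\omega(x)$ whenever $x\sim x'$.

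If $x\sim z$, then $x+z\sim x$ and $x+z\sim z$. So $\omega(x+z)-\omega(x)\in L(z)$ and $\omega(x+z)-\omega(z)\in L(x)$, and therefore
\[
\omega(x+z)-\omega(x)-\omega(z)\in L(x)\cap L(z)=0.
\]
Now let $x,y\ne0$ be arbitrary and let $z$ be generic for $X=\langle x,y\rangle$. Since $L(X)+L(x+z)=L(X)\oplus L(z)$, the vector $x+z$ is generic for $X$ as well. Thus
\[
\omega(x+y)+\omega(z)=\omega(x+y+z)=\omega(y)+\omega(x+z)=\omega(y)+\omega(x)+\omega(z),
\]
and $\omega$ is additive. Letting $a$ run through a basis of $L(x_0)$ gives $\omega_1,\dots,\omega_d$.
\end{proof}

\begin{theorem}\label{thm:hyp}
In every $S_q(2,k,v)$ with $3\le k<v$, every hyperplane contains a point which is not an $\alpha$-point.
\end{theorem}
\begin{proof}
For $k=3$ we have $v\ge7$, so $v-1>(v+3)/2$ and Theorem~\ref{thm:k3} applies. Let $d=k-2\ge2$, and suppose that $H_0=\ker u_0$ consists of $\alpha$-points. Choose a point $y$ of $H_0$ and a hyperplane $H=\ker u$ not through $y$. We use Definition~\ref{def:G} with $U=H\cap H_0$. Put
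\[
M=\{0\}\cup\{0\ne x\in H:B(y,x)\le H_0\}\subseteq U .
\]
By \eqref{eq:inside}, $M$ is the annihilator of $u_0E_y$ in $H\cong V/y$. So it is an $E_y$-invariant subspace, and $\dim M=v-k\ge(d+1)^2$ by Lemma~\ref{lem:v}. We apply Lemma~\ref{lem:select} to the spaces $L(x)\le U^*$, where $x$ runs over the points of $M$. Condition (i) is Lemma~\ref{lem:G}(c).

\emph{The dimension of $L(x)$.} Suppose that $u\varphi|_U=0$ with $\varphi\in E_x\setminus\F_q$. Then $u\varphi=cu+c'u_0$ with $c,c'\in\F_q$, and $c'\ne0$ because $\varphi-c$ is invertible. So $u_0E_x=uE_x$, and by \eqref{eq:inside} a block through $x$ lies in $H_0$ iff it lies in $H$. This is false for the block $B(y,x)$. Hence $\dim L(x)=d$.

\emph{Condition \textup{(ii)}.} Let $0\ne a\in U^*$, and extend $a$ to a linear form $\tilde a$ on $V$. If $a\in L(x)$, then $\tilde a+cu_0\in uE_x$ for some $c\in\F_q$. So $x$ is focal for one of the $q$ subspaces $H\cap\ker(\tilde a+cu_0)$ of codimension $2$. By Lemma~\ref{lem:focal} we may take $\mu=q[d]$. It remains to check that $5q[d][2d]<[(d+1)^2]$. The right side exceeds $q^{d^2+2d}$. For $q\ge3$ we have $[j]<q^j/2$, so the left side is less than $q^{3d+2}\le q^{d^2+2d}$. For $q=2$ and $d\ge3$ it is less than $2^{3d+4}\le2^{d^2+2d}$. For $q=d=2$ the inequality reads $450<511$.

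\emph{The contradiction.} Let $\omega_1,\dots,\omega_d$ be as in Lemma~\ref{lem:select}, and put $f_i(x,z)=\omega_i(x)(z)$ for $x,z\in M$. Each $f_i$ is additive in $x$ and linear in $z$, and $f_i(x,x)=0$ since $x\in G(x)$. So $f_i$ is an alternating bilinear form. Let $J\in E_y\setminus\F_q$. As $\dim M>2d$, the quadratic forms $f_i(x,Jx)$ have a common zero $0\ne x\in M$. Then $Jx\in G(x)$, which contradicts Lemmas~\ref{lem:G}(a) and \ref{lem:outside}.
\end{proof}

\begin{corollary}\label{cor:main}
No $S_q(t,k,v)$ with $2\le t<k<v$ is locally Desarguesian.
\end{corollary}
\begin{proof}
The derived design in a $(t-2)$-subspace $T_0$ is an $S_q(2,k-t+2,v-t+2)$. Its derived spreads are the spreads $\Der_T(\D)$ with $T\ge T_0$. Apply Theorem~\ref{thm:hyp}.
\end{proof}

\section{\texorpdfstring{The bound $|\A|\le q^{219v/220+3k}$}{The bound on the number of alpha-points}}\label{sec:bound}

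In this section $\D$ is any set of $k$-subspaces of $V$, $3\le k<v$, which pairwise meet in at most a point. An $\alpha$-point is a point $x$ for which the blocks through $x$ induce a full Desarguesian spread of $V/x$. Lemma~\ref{lem:outside} remains valid.

We compare the fields $E_x$ of the $\alpha$-points outside a hyperplane. Their elements differ by maps of almost full rank (Lemma~\ref{lem:Omega}). On the other hand, the symmetry $B(x,z)=B(z,x)$ produces many relations of small rank between them (Lemma~\ref{lem:many}). These two facts are incompatible (Proposition~\ref{prop:contra}). Passing to parallelograms by the Cauchy--Schwarz inequality is a standard device of additive combinatorics, see \cite{Gow98}.

By averaging, some hyperplane $H=\ker u$ contains at most $|\A|/q$ of the $\alpha$-points. Let $\A'$ be the set of vectors $x$ with $u(x)=1$ which span an $\alpha$-point, so that $|\A|\le q|\A'|$. We may assume $|\A'|\ge2$, since otherwise the bound is trivial. Put
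\[
n=v-1,\qquad s=k-1,\qquad |\A'|=q^{n-\lambda},\qquad \rho=5\lambda+12s+5,
\]
where $\lambda\ge0$ is real. Up to Proposition~\ref{prop:contra} we work under the hypothesis
\begin{equation}\label{eq:ass}
n>44\rho+21s+10 .
\end{equation}
For $x\in\A'$ we have $E_x\subseteq\End(H)$. By Lemma~\ref{lem:outside}, symmetry takes the form
\begin{equation}\label{eq:sym}
E_x(x-z)=B(x,z)\cap H=E_z(x-z)\qquad\text{for distinct }x,z\in\A'.
\end{equation}
Let $\Omega$ be the union of the sets $E_x\setminus\F_q$, $x\in\A'$. Then $|\Omega|\le q^{n+s}$.

\begin{lemma}\label{lem:Omega}
\begin{enumerate}[label=(\alph*)]
\item Every $\varphi\in\Omega$ lies in $E_x$ for only one $x\in\A'$. For distinct $\varphi,\psi\in\Omega$ we have $\dim\ker(\varphi-\psi)\le s$.
\item For $h,h'\in H$ with $h\ne0$, at most $q^s$ maps $\varphi\in\Omega$ satisfy $\varphi h=h'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\varphi\in E_x\setminus\F_q$ and $\psi\in E_y\setminus\F_q$. If $x=y$ and $\varphi\ne\psi$, then $\varphi-\psi$ is invertible. Let $x\ne y$ and $\varphi h=\psi h$ with $h\ne0$. By Lemma~\ref{lem:outside}, $B(x,h)=B(h,\varphi h)=B(y,h)$. So $\ker(\varphi-\psi)\le B(x,y)\cap H$, which has dimension $s<n$.

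(b) If $\varphi\in E_x\setminus\F_q$ and $\varphi h=h'$, then $x$ lies on the block $B(h,h')$. This block has $q^s$ points outside $H$, and $x$ determines $\varphi$.
\end{proof}

\begin{definition}
A \emph{parallelogram} is a tuple $(\varphi_1,\dots,\varphi_4)\in\Omega^4$ with $\varphi_i\in E_{x_i}$, $x_i\in\A'$, and $x_1+x_4=x_2+x_3$. Its \emph{kernel} is $K=\ker T_1\cap\ker T_2\cap\ker T_3$, where
\[
T_j=\varphi_1^j-\varphi_2^j-\varphi_3^j+\varphi_4^j .
\]
It is \emph{good} if $\dim K\ge n-\rho$.
\end{definition}

\begin{lemma}\label{lem:many}
There are at least $q^{3n-\rho+4s}$ good parallelograms.
\end{lemma}
\begin{proof}
Say that $z\in\A'$ is a \emph{witness} of a parallelogram if
\[
\varphi_1^j(x_1-z)-\varphi_2^j(x_2-z)-\varphi_3^j(x_3-z)+\varphi_4^j(x_4-z)=0\qquad(j=1,2,3).
\]
Two witnesses differ by an element of the kernel $K$, so there are at most $|K|$ of them.

Fix $z\in\A'$ and $\theta_1\in E_z\setminus\F_q$. Let $x\in\A'\setminus\{z\}$. By \eqref{eq:sym} there is $\varphi_x\in E_x$ with $\varphi_x(x-z)=\theta_1(x-z)$, and $\varphi_x\notin\F_q$ since $\theta_1$ has no eigenvector. Again by \eqref{eq:sym}, there are $\theta_2,\theta_3\in E_z$ with $\varphi_x^j(x-z)=\theta_j(x-z)$ for $j=2,3$. The pair $(\theta_2,\theta_3)$ is the same for all $x$ in some set $\C$ with
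\[
|\C|\ge(|\A'|-1)q^{-2s}\ge q^{n-\lambda-2s-1}.
\]
The sums of two elements of $\C$ lie in one coset of $H$. By Cauchy--Schwarz, the equation $x_1+x_4=x_2+x_3$ has at least $|\C|^4/q^n$ solutions in $\C$. For each of them, $z$ is a witness of $(\varphi_{x_1},\dots,\varphi_{x_4})$, because the maps $\theta_j$ are linear.

Summing over $z$, the number of pairs of a parallelogram and a witness is at least
\[
q^{n-\lambda}\cdot q^{3n-4\lambda-8s-4}=q^{4n-\rho+4s+1}.
\]
There are at most $q^{3n+4s}$ parallelograms, so those which are not good account for at most $q^{4n-\rho+4s}$ pairs. At least $q^{4n-\rho+4s}$ pairs remain, and each parallelogram has at most $q^n$ witnesses.
\end{proof}

\begin{lemma}\label{lem:graph}
There is $J\in\Omega$ with the following property. Put $\Omega'=\{\varphi-J:J\ne\varphi\in\Omega\}$. For at least $q^{2n-\rho}$ pairs $(A,Y)\in\Omega'\times\Omega'$ there is a subspace $K(A,Y)$ of codimension at most $3\rho$ in $H$ such that all $h\in K(A,Y)$ satisfy
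\begin{align}
AYh&=-YAh,\label{eq:two}\\
A(J+A)Yh&=-Y(J+Y)Ah.\label{eq:three}
\end{align}
\end{lemma}
\begin{proof}
The first three entries of a parallelogram determine $x_4$, and so leave at most $q^s$ choices for $\varphi_4$. By Lemma~\ref{lem:many} there is $J\in\Omega$ for which at least $q^{2n-\rho+2s}$ pairs $(\varphi_2,\varphi_3)$ extend to a good parallelogram $(J,\varphi_2,\varphi_3,\varphi_4)$. At most $2q^{n+s}$ of these pairs have an entry $J$. By \eqref{eq:ass} at least $q^{2n-\rho}$ pairs remain.

For such a pair put $A=\varphi_2-J$, $Y=\varphi_3-J$ and $S=J+A+Y$, so that $\varphi_4=S+T_1$. Expanding gives
\begin{align*}
Z:={}&J^2-(J+A)^2-(J+Y)^2+S^2=AY+YA,\\
Z':={}&J^3-(J+A)^3-(J+Y)^3+S^3=JZ+ZS+A(J+A)Y+Y(J+Y)A.
\end{align*}
Let $K$ be the kernel of the parallelogram and $K(A,Y)=\{h\in H:h,Sh,S^2h\in K\}$. For $h\in K(A,Y)$ the maps $\varphi_4$ and $S$ agree on $h$, $Sh$ and $S^2h$. Hence
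\[
Zh=T_2h=0,\qquad ZSh=T_2Sh=0,\qquad Z'h=T_3h=0 .
\]
This gives \eqref{eq:two} and \eqref{eq:three}.
\end{proof}

We call the pairs $(A,Y)$ of Lemma~\ref{lem:graph} \emph{edges}. By Lemma~\ref{lem:Omega}(a), the elements of $\Omega'$ and their nonzero differences have kernels of dimension at most $s$. Lemma~\ref{lem:Omega}(b) holds for $\Omega'$ as well. For $A,C\in\Omega'$ put
\[
R(A,C)=\{(h,h')\in H\times H:Ah=Ch'\}.
\]
This subspace has dimension at most $n+s$. It serves as the graph of the quotient $C^{-1}A$, and we now find two pairs with almost the same quotient.

\begin{lemma}\label{lem:ratio}
There are $A_1,A_2,C_1,C_2,Y\in\Omega'$ with $A_1\ne A_2$ and $A_1\ne C_1$ such that $(A_i,Y)$ and $(C_i,Y)$ are edges for $i=1,2$, and
\[
\dim\bigl(R(A_1,C_1)\cap R(A_2,C_2)\bigr)\ge n-\sigma,\qquad\text{where }\sigma=16\rho+8s+5 .
\]
\end{lemma}
\begin{proof}
Put $N=q^{n+s}\ge|\Omega'|$. We use the following consequence of Cauchy--Schwarz twice. If a subset of $\Omega'\times\Omega'$ has $e\ge2N$ elements, then there are at least $e^2/N-e\ge e^2/(qN)$ triples $(A,A',Y)$ with $A\ne A'$ such that $(A,Y)$ and $(A',Y)$ lie in it. Both times the condition $e\ge2N$ follows from \eqref{eq:ass}.

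First, there are at least $q^{3n-2\rho-s-1}$ triples $(A,C,Y)$ with $A\ne C$ such that $(A,Y)$ and $(C,Y)$ are edges. For each of them the subspace
\[
P(A,C,Y)=R(A,C)\cap\bigl(K(A,Y)\times K(C,Y)\bigr)
\]
has dimension at least $n-6\rho$. At most $2q^s$ of its elements have a zero component, so at least $q^{n-6\rho-1}$ have none. Hence some $(h_0,h_0')$ with $h_0,h_0'\ne0$ lies in $P(A,C,Y)$ for at least $q^{2n-8\rho-s-2}$ triples.

For given $A$, at most $q^s$ maps $C$ satisfy $Ch_0'=Ah_0$. Let $C(A)$ be one which occurs with $A$ in the largest number of these triples. Then $(h_0,h_0')\in P(A,C(A),Y)$ for at least $q^{2n-8\rho-2s-2}$ pairs $(A,Y)$.

Applied to this set of pairs, the inequality above gives at least $q^{3n-16\rho-5s-5}$ triples $(A_1,A_2,Y)$ with $A_1\ne A_2$. So some pair $(A_1,A_2)$ occurs with at least $q^{n-16\rho-7s-5}$ maps $Y$. Put $C_i=C(A_i)$. For each of these $Y$ and $i=1,2$, equation \eqref{eq:two} gives
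\[
A_iYh_0=-YA_ih_0=-YC_ih_0'=C_iYh_0' .
\]
So $(Yh_0,Yh_0')\in R(A_1,C_1)\cap R(A_2,C_2)$. By Lemma~\ref{lem:Omega}(b) this yields at least $q^{n-\sigma}$ distinct elements of the intersection. Any one of these maps $Y$ has the required edges.
\end{proof}

\begin{proposition}\label{prop:contra}
Hypothesis \eqref{eq:ass} is false, i.e.\ $n\le44\rho+21s+10$.
\end{proposition}
\begin{proof}
Take the maps of Lemma~\ref{lem:ratio}, and put $R_i=R(A_i,C_i)$ and $R=R_1\cap R_2$. Let $R'$ be the subspace of those $(h,h')\in R$ with
\[
h\in K(A_1,Y)\cap K(A_2,Y)\quad\text{and}\quad h'\in K(C_1,Y)\cap K(C_2,Y).
\]
Then $\dim R'\ge n-\sigma-12\rho$. Let $(h,h')\in R'$. Since $A_ih=C_ih'$, equations \eqref{eq:two} and \eqref{eq:three} give
\[
A_iYh=C_iYh'=:p_i\qquad\text{and}\qquad A_i(J+A_i)Yh=C_i(J+C_i)Yh' .
\]
So the pair $w_i=(JYh+p_i,\,JYh'+p_i)$ lies in $R_i$.

The map $R'\to R_2/R$, $(h,h')\mapsto w_2+R$, is linear, and $\dim R_2/R\le s+\sigma$. Its kernel $R''$ therefore satisfies
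\[
\dim R''\ge n-2\sigma-12\rho-s .
\]
For $(h,h')\in R''$ both $w_1$ and $w_2$ lie in $R_1$. Hence so does $w_1-w_2=(p_1-p_2,\,p_1-p_2)$, which means that
\[
(A_1-C_1)(A_1-A_2)Yh=0 .
\]
Each of the three factors has a kernel of dimension at most $s$, and $h$ determines $h'$ up to an element of $\ker C_1$. So $\dim R''\le4s$. Altogether $n\le2\sigma+12\rho+5s=44\rho+21s+10$, contrary to \eqref{eq:ass}.
\end{proof}

\begin{theorem}\label{thm:bound}
Let $3\le k<v$. A set of $k$-subspaces of $\F_q^v$ which pairwise meet in at most a point, in particular an $S_q(2,k,v)$, has at most $q^{219v/220+3k}$ $\alpha$-points.
\end{theorem}
\begin{proof}
Proposition~\ref{prop:contra} gives $v-1\le220\lambda+549(k-1)+230$, so $\lambda\ge v/220-3k$. Now use $|\A|\le q|\A'|=q^{v-\lambda}$.
\end{proof}

\begin{corollary}\label{cor:prop}
Let $\D$ be an $S_q(t,k,v)$ with $2\le t<k<v$, and put $w=v-t+2$. The proportion of $(t-1)$-subspaces $T$ for which $\Der_T(\D)$ is Desarguesian is at most $q^{4+3\sqrt w-w/220}$.
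\end{corollary}
\begin{proof}
The derived design in a $(t-2)$-subspace is an $S_q(2,k',w)$, and $k'\le1+\sqrt w$ by Lemma~\ref{lem:v}. It has at least $q^{w-1}$ points. Apply Theorem~\ref{thm:bound} and average over the $(t-2)$-subspaces.
\end{proof}

\section{Conclusion and open problems}\label{sec:open}

Every construction of a $q$-Steiner system must produce non-Desarguesian derived spreads, and in large dimension it must do so almost everywhere. Theorem~\ref{thm:bound} is nontrivial only for $v>660k$, and we have not tried to optimize its constants.

\begin{problem}
For fixed $q$ and $k$, determine the least $\gamma$ such that every $S_q(2,k,v)$ has at most $q^{(\gamma+o(1))v}$ $\alpha$-points. By Theorem~\ref{thm:bound}, $\gamma\le219/220$. Theorem~\ref{thm:k3} suggests asking whether $\gamma\le1/2$.
\end{problem}

\begin{problem}
For fixed $q$ and $k$ and all large admissible $v$, is there an $S_q(2,k,v)$ with at least one $\alpha$-point?
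\end{problem}

\end{document}
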